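# Holed cone structures: a classification, and cone-manifolds that do not deform to the cusp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify Yoshida's space of holed hyperbolic cone structures, with irreducible holonomy and positive cone angles, with an explicit space of $\mathrm{SL}_2(\mathbb C)$-characters. This determines the image, fibres and branching of the holonomy map. We then construct closed hyperbolic cone-manifolds, singular along a knot, that cannot be deformed to the cusped structure even through holed structures. The space of ordinary cone structures on a fixed pair can have arbitrarily many components. These results answer four questions of Yoshida.

## 1. Introduction

Let $X$ be a closed connected oriented 3-manifold and $\Sigma=\Sigma_1\cup\dots\cup\Sigma_n$ a nonempty link in $X$. Put $M=X\setminus\Sigma$, $\Gamma=\pi_1M$ and $G=\mathrm{PSL}_2(\mathbb C)$. Let $\mu_j,\lambda_j\in\Gamma$ be a meridian and a longitude of $\Sigma_j$, and write
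$$A(w)=\operatorname{diag}(e^{w/2},e^{-w/2}).$$

A *holed cone structure* [Y] is a hyperbolic cone metric on $(X,\Sigma)$ defined outside finitely many balls, up to isotopy and enlargement of the balls. Cone angle zero means a cusp. We use the following spaces.

- $\mathcal{HC}$ is the space of holed cone structures.
- $\mathcal{HC}^{\rm irr}_+\subset\mathcal{HC}$ consists of those with irreducible holonomy and positive angles.
- $\mathcal C$ is the space of cone metrics without holes, up to isotopy.
- $\widehat{\mathcal X}_+$ is the space of pairs $([\rho],\theta)$, with $\rho:\Gamma\to G$ irreducible and $\theta\in(0,\infty)^n$, such that for each $j$ there are $h_j$ and $v_j$ with $\operatorname{Re}v_j>0$ and
$$\rho(\mu_j)=\pm h_jA(i\theta_j)h_j^{-1},\qquad \rho(\lambda_j)=\pm h_jA(v_j)h_j^{-1}.$$

Holonomy and cone angles define a map $\widehat{\rm hol}:\mathcal{HC}^{\rm irr}_+\to\widehat{\mathcal X}_+$.

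### Previous results

Yoshida's main theorem [Y, Theorem 3.14] states that $\widehat{\rm hol}$ is a regular covering of each path component that its image meets. He describes the fibre using a handle decomposition. He also shows that holonomies lift to $\mathrm{SL}_2(\mathbb C)$ and that angles can be changed by multiples of $4\pi$. He does not determine the image, and he asks:

- **Question 3.16.** Is the covering a product when $M$ is hyperbolic?
- **Question 3.19.** Is $([\rho],\theta)$ realized whenever $\rho$ lifts to $\mathrm{SL}_2(\mathbb C)$?
- **Question 4.6.** Is $\widehat{\rm hol}$ injective on the components that contain cone structures?
- **Question 4.7.** Can every cone structure be deformed to the cusped structure through holed cone structures?

He also records that it is unknown whether $\mathcal C$ is path-connected.

Kojima [Ko], using the local rigidity theorem of Hodgson and Kerckhoff [HK], showed that cone structures with angles at most $\pi$ deform to the cusp. Izmestiev [Iz] showed that rigidity can fail for angles above $2\pi$, but his examples are small deformations of a single cone-manifold. I know of no later progress on the four questions.

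### New results

Fix a framing of $TX$, and normalize the longitudes as in §2.2. A holed cone structure with positive angles then has a preferred lift $\sigma:\Gamma\to \mathrm{SL}_2(\mathbb C)$ of its holonomy. It also has complex lengths $v_j$ that are defined in $\mathbb C$, and not merely modulo $2\pi i$.

Let $\mathcal Y$ be the space of triples $([\sigma],\theta,v)$, with $\sigma:\Gamma\to\mathrm{SL}_2(\mathbb C)$ irreducible, $\theta_j>0$ and $\operatorname{Re}v_j>0$, such that for each $j$
$$(\sigma(\mu_j),\sigma(\lambda_j))\ \text{ is conjugate to }\ (-A(i\theta_j),\,A(v_j)).\tag{1}$$

**Theorem A.** *The map $\Phi:\mathcal{HC}^{\rm irr}_+\to\mathcal Y$, $[g]\mapsto([\sigma],\theta,v)$, is a homeomorphism.*

The group
$$\Delta=\{(\epsilon,k)\in H^1(X;\mathbb Z/2)\times\mathbb Z^n:\ \epsilon(\Sigma_j)\equiv k_j \bmod 2\text{ for all }j\}$$
acts on $\mathcal Y$ by $([\sigma],\theta,v)\mapsto([(-1)^\epsilon\sigma],\theta,v+2\pi ik)$.

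For a point of $\widehat{\mathcal X}_+$, put $\hat\mu_j=-h_jA(i\theta_j)h_j^{-1}\in\mathrm{SL}_2(\mathbb C)$. This is well defined, since $h_j$ is unique up to a diagonal factor. Call an irreducible $\rho$ *dihedral* if it preserves a geodesic.

**Theorem B.**

1. *$\Delta$ acts properly discontinuously, and $\widehat{\rm hol}$ induces a homeomorphism of $\mathcal{HC}^{\rm irr}_+/\Delta$ onto an open and closed subset of $\widehat{\mathcal X}_+$.*
2. *A point $([\rho],\theta)$ lies in this subset if and only if $\rho$ lifts to $\mathrm{SL}_2(\mathbb C)$ and, for one (equivalently, every) lift $\sigma$,*
$$\sum_j e_j[\Sigma_j]=0\ \text{ in }H_1(X;\mathbb Z/2),\qquad\text{where }\sigma(\mu_j)=(-1)^{e_j}\hat\mu_j .$$
3. *The stabilizer of a structure has order two if its holonomy is dihedral, and is trivial otherwise. Over the non-dihedral part of its image, $\widehat{\rm hol}$ is therefore a regular $\Delta$-covering.*
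4. *If $H_1(X;\mathbb Z/2)=0$, then $\widehat{\rm hol}$ is a surjective regular $\mathbb Z^n$-covering.*

In particular, suppose $([\rho],\theta)$ is realized. Then $([\rho],\theta+2\pi k)$, with positive angles, is realized exactly when $\sum k_j[\Sigma_j]=0$ modulo 2. So the answer to Question 3.19 is no: take a cone structure of small angle along the core of the 0-surgery on the figure-eight knot, and add $2\pi$ to the angle.

Let $M_k$ be the $k$-fold cyclic cover of the figure-eight knot complement. Its peripheral group has basis $t^k,c$, where $t$ and $c$ are the meridian and longitude of the knot. Let $X_k(p,q)$ be its Dehn filling along $t^{kp}c^q$.

**Theorem C.** *Let $k=2^N$ with $N\ge2$. There is $R$ such that the following holds whenever $p,q$ are coprime, $q\ne0$ and $|p/q|>R$. Let $X=X_k(p,q)$, and let $\Sigma$ be the core of the filling.*

1. *Some cone structure on $(X,\Sigma)$, without holes, lies in a different connected component of $\mathcal{HC}$ from the complete structure on $M_k$.*
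2. *The space $\mathcal C$ has at least $N$ connected components.*

So the answer to Question 4.7 is no, and $\mathcal C$ need not be connected. The cone angles in these examples exceed $2\pi$. We do not settle the question for angles at most $2\pi$.

**Theorem D.** *Each of the following occurs for some knot with hyperbolic complement.*

1. *A path in $\mathcal{HC}^{\rm irr}_+$ joins a cone structure of small angle to a different structure with the same holonomy and angle. At one point of the path, $\widehat{\rm hol}$ is not locally injective.*
2. *A loop of non-dihedral points in the image of $\widehat{\rm hol}$ has monodromy of infinite order.*

Thus Questions 4.6 and 3.16 also have negative answers.

Our results correct [Y] in two places. By Theorem D(1), the covering statement of [Y, Theorem 3.14] can fail at dihedral characters. Also, the fibre in [Y, Lemma 3.10] has an extra factor $(\mathbb Z/2)^{n-1}$, coming from twists of the 1-handles attached to the tubes about $\Sigma$. These twists can be undone by rotating the tubes (§3, Step 2). Our proofs use only the definitions from [Y].

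## 2. The invariants

We work in the smooth category. We use the standard facts that conjugation acts properly on irreducible representations, and that the orbit space is an open subset of the character variety. In particular, a convergent sequence of irreducible characters, with irreducible limit, is represented by representations converging to any chosen representative of the limit.

### 2.1. Tubes

Fix disjoint tubular neighbourhoods $D^2\times\mathbb R/\mathbb Z$ of the $\Sigma_j$, with points $(re^{2\pi ix_1},x_2)$. We take $(r,x_1,x_2)$ positively oriented, with the $x_1$- and $x_2$-circles representing $\mu_j$ and $\lambda_j$.

Let $\tilde T_j=(0,1)\times\mathbb R^2$ be the universal cover of the punctured tube. A $\Gamma$-equivariant map on the preimage of the punctured tube in $\tilde M$ is the same as a $\mathbb Z^2$-equivariant map on $\tilde T_j$, where $\mathbb Z^2$ acts on the target through $\mu_j,\lambda_j$.

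Let $o(r)$ be a unit-speed ray in $\mathbb H^3$ leaving the axis $(0,\infty)$ orthogonally. For $\mathbb R$-linearly independent $u,v\in\mathbb C$, the map
$$D_{u,v}(r,x_1,x_2)=A(x_1u+x_2v)\,o(r)$$
is a local diffeomorphism. If $u=i\theta$ and $v=\ell+i\tau$ with $\theta,\ell>0$, it preserves orientation and induces the cone metric
$$dr^2+\sinh^2r\,(\theta\,dx_1+\tau\,dx_2)^2+\ell^2\cosh^2r\,dx_2^2.\tag{2}$$

A *holed cone metric* is a hyperbolic metric on $M\setminus\operatorname{int}B$, where $B\subset M$ is a finite, possibly empty, union of disjoint closed balls. Near each $\Sigma_j$ it is either a rank-two cusp or has the form (2) in some tubular coordinates. Equivalence is generated by isotopies of $(X,\Sigma)$ and by restriction to the complement of a larger union of balls. Metrics converge if they converge in $C^\infty$ on compact subsets of $M\setminus\operatorname{int}B$. The space $\mathcal{HC}$ has the quotient topology.

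We take the coordinate circles in (2) to represent $\mu_j,\lambda_j$, and put $v_j=\ell+i\tau$. To describe this number intrinsically, let $h$ carry the oriented axis $(0,\infty)$ to the oriented axis of $\rho(\lambda_j)$. Near $\Sigma_j$, write the developing map as $hA(w)o(r)$ with $w$ continuous. Then
$$i\theta_j=w(\mu_jz)-w(z),\qquad v_j=w(\lambda_jz)-w(z).\tag{3}$$

By uniqueness of tubular neighbourhoods, a metric with positive angles is isotopic to one of the form (2) in the *fixed* coordinates, for $r\le\delta$ and some $\delta>0$. We call such a metric *standard*.

### 2.2. Spin holonomy

The following is the usual way to lift a holonomy representation [Cu]. Let $P$ be the bundle of all positive frames of $\mathbb H^3$. Gram–Schmidt gives a $G$-equivariant identification $P\cong G\times\mathbb R^6$. Its universal cover $\tilde P=\mathrm{SL}_2(\mathbb C)\times\mathbb R^6$ is homotopy equivalent to $S^3$.

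Let $f$ be the fixed positive framing of $TX$. Let $D$ be an orientation-preserving developing map with holonomy $\rho$. The map $dD(f)$ into $P$ has a lift $F_D$ into $\tilde P$, unique up to sign. The equation
$$F_D(\gamma z)=\sigma(\gamma)F_D(z)$$
defines a lift $\sigma$ of $\rho$, which we call the *spin holonomy*. It is defined for all holed cone metrics, including those with cusps or reducible holonomy.

On a punctured tube, consider the frame $e=(\partial_r,\partial_{x_1},\partial_{x_2})$. We have
$$dD_{u,v}(e)(r,x_1,x_2)=A(x_1u+x_2v)\cdot dD_{u,v}(e)(r,0,0).$$
A lift of this map is therefore equivariant for $\mu_j\mapsto A(u)$ and $\lambda_j\mapsto A(v)$.

The frames $e$ and $f$ differ by a map to $\mathrm{GL}_3^+(\mathbb R)$, which induces a homomorphism $\mathbb Z^2\to\pi_1\mathrm{GL}_3^+(\mathbb R)=\{\pm1\}$. It sends $\mu_j$ to $-1$, because $f$ extends over a meridian disc while $e$ makes one full turn around it. Replacing $\lambda_j$ by $\lambda_j\mu_j$ if necessary, we arrange that it sends $\lambda_j$ to $+1$. This is our normalization of the longitudes.

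A lift $F_{u,v}$ of $dD_{u,v}(f)$ is then equivariant for $\mu_j\mapsto-A(u)$ and $\lambda_j\mapsto A(v)$. Hence the spin holonomy satisfies (1).

**Lemma 1.** *The character of $\sigma$ is well defined and continuous on $\mathcal{HC}$. The map $\Phi$ is well defined and continuous.*

*Proof.* Enlarging the holes changes none of the data. An isotopy preserves (3). Its effect on $\sigma$ is that of a homotopy of $f$, so it preserves $\sigma$, because the lifts of $\rho$ form a discrete set.

If $g^\nu\to g$, then suitably normalized developing maps converge on compact sets. So do their lifted frames, and hence their spin holonomies.

Now suppose the angles are positive. A small $g$-tube $U$ about $\Sigma_j$ has strictly convex boundary for $g$, hence also for $g^\nu$ when $\nu$ is large. A $g^\nu$-shortest path in $U$ from a point of $U\setminus\Sigma_j$ to $\Sigma_j$ is therefore a geodesic meeting $\Sigma_j$ orthogonally. It follows that the developed image of the lifted punctured tube misses the axis of $\rho^\nu(\lambda_j)$.

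Thus $w$ extends continuously over this whole lifted tube, and (3) can be evaluated along fixed curves in $\partial U$. The developing maps converge there, and the axes converge. Hence $(\theta^\nu,v^\nu)\to(\theta,v)$. ∎

### 2.3. Small deformations

We need a version of the Ehresmann–Thurston principle that controls the ends. It holds for any choice of longitudes.

**Lemma 2.** *Let $g$ be a standard metric, possibly without holes, with holonomy $\rho$. Suppose that $\rho^\nu\to\rho$ and $(u_j^\nu,v_j^\nu)\to(i\theta_j,v_j)$ in $\mathbb C^2$. Suppose also that $(\rho^\nu(\mu_j),\rho^\nu(\lambda_j))$ is conjugate in $G$ to $(A(u_j^\nu),A(v_j^\nu))$.*

*Then for large $\nu$ there are hyperbolic metrics $g^\nu\to g$, on the same domain and with holonomy $\rho^\nu$, that are induced by $D_{u_j^\nu,v_j^\nu}$ near $\Sigma_j$.*

*Proof.* The developing map $D$ of $g$ equals $h_jD_{i\theta_j,v_j}$ on $\tilde T_j$ for $r\le\delta$. The fixed points of $\rho^\nu(\lambda_j)$ converge, so we can choose conjugating elements $h_j^\nu\to h_j$.

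Use the hyperboloid model $\mathbb H^3\subset\mathbb R^{3,1}$. Let $K$ be the compact part of the domain obtained by deleting the sets $\{r<\delta/4\}$. On its preimage in $\tilde M$, choose a smooth compactly supported $\beta\ge0$ with $\sum_\gamma\beta(\gamma^{-1}z)=1$. The maps
$$z\longmapsto\sum_{\gamma\in\Gamma}\beta(\gamma^{-1}z)\,\rho^\nu(\gamma)D(\gamma^{-1}z)$$
take values in the future timelike cone, are $\rho^\nu$-equivariant, and converge smoothly to $D$.

On $\delta/2\le r\le\delta$, interpolate linearly with $h_j^\nu D_{u_j^\nu,v_j^\nu}$ using a cutoff function of $r$. Use the latter map for $r\le\delta/2$. Then rescale to the hyperboloid. The resulting equivariant maps converge to $D$, so they are local diffeomorphisms over $K$ for large $\nu$. They are local diffeomorphisms elsewhere by their explicit form. Pull back the metric of $\mathbb H^3$. ∎

## 3. Proof of Theorem A

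We use the Gromov–Phillips transversality theorem in its relative form. It is a case of the h-principle for open diffeomorphism-invariant relations on open manifolds [EM, §7.2].

Let $E$ be a foliated manifold. A *formal solution* is a bundle map $TV\to TE$ that is fibrewise onto the normal bundle of the foliation. A *solution* is a map $V\to E$ whose differential is a formal solution.

> **(H)** Let $C\subset V$ be closed, and suppose that every component of $V\setminus C$ has an exit to infinity in $V$. A formal solution that is a solution near $C$ is homotopic, through formal solutions fixed near $C$, to a solution. Two solutions that are homotopic through formal solutions fixed near $C$ are homotopic through solutions fixed near $C$.

Fix one closed ball $B$ outside the tubes. Put $V=M\setminus B$, and let $C$ be the union of the sets $\{0<r\le\delta/4\}$. Then $V\setminus C$ is connected and has an exit to infinity towards $\partial B$.

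Moreover, $V$ deformation retracts to $C$ with cells of dimension at most 2 attached. A $\sigma$-equivariant map $\tilde V\to\tilde P$ is a section of a bundle over $V$ with 2-connected fibre. Obstruction theory therefore gives:

> **(O)** A $\sigma$-equivariant map to $\tilde P$, given over a neighbourhood of $C$, extends from a smaller neighbourhood to all of $\tilde V$. Any two extensions are equivariantly homotopic relative to a neighbourhood of $C$.

Let $\rho$ be the projectivization of $\sigma$. We apply (H) to $E=(\tilde V\times\mathbb H^3)/\Gamma$, foliated by the images of the sets $\tilde V\times\{\text{point}\}$.

An equivariant map $F:\tilde V\to P$ gives a formal solution. It covers the graph of the underlying map to $\mathbb H^3$, and sends each vector $f_a(z)$ of the framing to $(f_a(z),F_a(z))$. Where $F=dD(f)$, this is the differential of the graph of $D$.

Conversely, a homotopy of this formal solution lifts equivariantly to $\tilde V\times\mathbb H^3$. Projecting to $\mathbb H^3$ gives an equivariant homotopy of $F$. Under this projection, solutions become $\rho$-equivariant local diffeomorphisms.

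**Step 1: surjectivity.** Let $([\sigma],\theta,v)\in\mathcal Y$, and choose conjugating matrices $h_j$ for (1). The maps $h_jF_{i\theta_j,v_j}$ define a $\sigma$-equivariant map over the tubes. Extend it by (O), project to $P$, and apply (H).

We obtain a $\rho$-equivariant local diffeomorphism $D$ that equals $h_jD_{i\theta_j,v_j}$ near $\Sigma_j$. Its frame map is equivariantly homotopic to the projected extension, so its spin holonomy is $\sigma$. Pull back the metric and enlarge $B$ slightly. This gives a holed cone metric with the prescribed invariants.

**Step 2: matching two metrics near $\Sigma$.** Suppose $\Phi[g]=\Phi[g']$. Finitely many disjoint balls in $M$ lie inside a single ball, and any two balls in $M$ are related by a compactly supported isotopy. So we may assume that both metrics are standard and have the single hole $B$.

Choose developing maps $D,D'$ with the same spin holonomy $\sigma$, and lifts $F_D,F_{D'}$. On $\tilde T_j$, for $r\le\delta$, we have
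$$F_D=h_jF_{i\theta_j,v_j},\qquad F_{D'}=h_j'F_{i\theta_j,v_j}$$
with $h_j,h_j'\in\mathrm{SL}_2(\mathbb C)$. Both matrices conjugate $A(v_j)$ to $\sigma(\lambda_j)$. Hence $h_j=h_j'A(w_j)$ in $\mathrm{SL}_2(\mathbb C)$ for some $w_j\in\mathbb C$.

Write $w_j=a_1i\theta_j+a_2v_j$ with $a_1,a_2$ real. The translations $(x_1,x_2)\mapsto(x_1+ta_1,x_2+ta_2)$ on $r\le\delta/2$ extend to an isotopy of $(X,\Sigma)$ supported in $r\le\delta$. Precomposing $D'$ with this isotopy changes its lifted frame on $r\le\delta/2$ to $h_j'A(tw_j)F_{i\theta_j,v_j}$.

After doing this for every $j$, we have $F_D=F_{D'}$ near $C$. Since $A(2\pi i)=-I$, this step also removes any sign discrepancy between different tubes.

**Step 3: injectivity.** By (O) and (H), there are $\rho$-equivariant local diffeomorphisms $D_t$, independent of $t$ near $C$, whose metrics $g_t$ join $g$ to $g'$. Choose balls $B\subset B_1\subset B_2\subset B_3$ away from $C$, each in the interior of the next. We may take $D_t$ smooth in $t$ outside $\operatorname{int}B_1$.

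We show that $[g_t]$ is constant by Moser's argument (compare [Y, Lemma 3.2]). Define $\xi_t$ by $dD_t(\xi_t)=-\partial_tD_t$. Since $\rho$ is fixed, this vector field descends to $V\setminus\operatorname{int}B_1$. It vanishes near $\Sigma$. Cut it off inside $B_2$ to get a vector field on $X$, with flow $\psi_{s,t}$.

If $|t-s|$ is smaller than a uniform constant, trajectories starting outside $\operatorname{int}B_3$ stay outside $B_2$. Along their lifts, $D_t\circ\psi_{s,t}=D_s$. Thus $\psi_{s,t}$ is an isometry from $g_s$, restricted to the complement of $\operatorname{int}B_3$, onto $g_t$, restricted to the complement of $\psi_{s,t}(\operatorname{int}B_3)$. Therefore $[g_s]=[g_t]$. Finitely many such steps give $[g]=[g']$.

**Step 4: continuity of the inverse.** The space $\mathcal Y$ is metrizable, so we may use sequences. Let $y^\nu\to y=\Phi[g]$, with $g$ standard, and choose representatives $\sigma^\nu\to\sigma$.

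Lemma 2 gives holed cone metrics $g^\nu\to g$ with the angles, complex lengths and projective holonomy of $y^\nu$. The spin holonomy of $g^\nu$ and the representation $\sigma^\nu$ lift the same representation, and both tend to $\sigma$. They therefore agree for large $\nu$. Hence $\Phi^{-1}(y^\nu)=[g^\nu]\to[g]$. ∎

## 4. Proof of Theorem B

Identify $\mathcal{HC}^{\rm irr}_+$ with $\mathcal Y$. Given $([\rho],\theta)$, call a lift $\sigma$ of $\rho$ *admissible* if $\sigma(\mu_j)=\hat\mu_j$ for all $j$. The condition on $\lambda_j$ in (1) can always be met by adding $2\pi i$ to $v_j$ if necessary. So $([\rho],\theta)$ is realized exactly when an admissible lift exists.

**(1)** Two admissible lifts differ by a sign character that is trivial on the meridians, that is, by a class $\epsilon\in H^1(X;\mathbb Z/2)$. Their complex lengths satisfy $A(v_j')=(-1)^{\epsilon(\Sigma_j)}A(v_j)$. Hence the fibres of $\widehat{\rm hol}$ are the $\Delta$-orbits. The action is properly discontinuous because $\Delta\to\mathbb Z^n$ has finite kernel and $\Delta$ acts on $v$ by translations.

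Suppose $(\rho^\nu,\theta^\nu)\to(\rho,\theta)$. Since $\Gamma$ is finitely presented, for large $\nu$ proximity on generators gives a bijection between the lifts of $\rho^\nu$ and those of $\rho$. It preserves admissibility, because $\hat\mu_j^\nu\to\hat\mu_j$. So the image is open and closed.

Choosing nearby logarithms for the $v_j$ shows that every point over $([\rho],\theta)$ is a limit of points over $([\rho^\nu],\theta^\nu)$. Thus $\widehat{\rm hol}$ is an open map, which proves (1).

**(2)** With $\mathbb Z/2$ coefficients, consider the exact sequence
$$H^1(M)\to H^2(X,M)=(\mathbb Z/2)^n\to H^2(X)\cong H_1(X).$$
The first map evaluates a class on the meridians. The second sends $(e_j)$ to $\sum e_j[\Sigma_j]$. So a given lift can be made admissible by a sign character exactly when this sum vanishes.

**(3)** A nontrivial element of a stabilizer has $k=0$ and $\epsilon\neq0$, and $(-1)^\epsilon\sigma=h\sigma h^{-1}$ for some $h$. The matrix $h$ commutes with $\sigma(\lambda_1)$ and anticommutes with some $\sigma(\gamma)$. So it represents the half-turn about the axis of $\rho(\lambda_1)$. Then $\rho$ preserves this axis, and $\epsilon$ records which elements reverse it. In particular $\epsilon$ is unique.

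Conversely, suppose $\rho$ preserves a geodesic. That geodesic is the axis of every $\rho(\lambda_j)$. The character $\epsilon$ recording its reversal vanishes on all $\mu_j,\lambda_j$, and is nonzero by irreducibility. Conjugation by the half-turn shows that $(\epsilon,0)$ fixes the structure.

**(4)** The obstruction to lifting $\rho$ lies in $H^2(M;\mathbb Z/2)$. It vanishes on each peripheral torus, where $\rho$ is diagonalizable. Since $H^2(X;\mathbb Z/2)=0$, the Mayer–Vietoris sequence shows that it vanishes on $M$. Surjectivity now follows from (2). The group $\Delta=(2\mathbb Z)^n$ is torsion-free, so it acts freely. ∎

## 5. The figure-eight trace map

We study characters of a punctured-torus bundle by restricting them to the fibre, as in [Po, §4.5] and [Du]. The figure-eight knot group is
$$\Gamma_1=\langle a,b,t\mid tat^{-1}=ab,\ tbt^{-1}=bab\rangle,$$
with meridian $t$ and longitude $c=aba^{-1}b^{-1}$. The fibre group $\langle a,b\rangle$ is free, and $\pi_1M_k=\Gamma_k=\langle a,b,t^k\rangle$.

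Characters of the fibre group are parametrized by $(x,y,z)=(\operatorname{tr}a,\operatorname{tr}b,\operatorname{tr}ab)\in\mathbb C^3$. Such a character is irreducible exactly when
$$\kappa=\operatorname{tr}c=x^2+y^2+z^2-xyz-2$$
is different from 2. Conjugation by $t$ induces the $\kappa$-preserving map
$$\Psi(x,y,z)=\big(z,\ yz-x,\ z(yz-x)-y\big).$$

A representation of $\Gamma_k$ restricts to a point of $\operatorname{Fix}\Psi^k$. Conversely, an irreducible representation of the fibre group with character in $\operatorname{Fix}\Psi^k$ extends to $\Gamma_k$. By Schur's lemma, the image of $t^k$ is unique up to sign.

The set $\operatorname{Fix}\Psi$ is the smooth curve $\{z=x,\ xy=x+y\}$. On it, put $s=x+y=xy$.

**Lemma 3.** *The following hold at a point of $\operatorname{Fix}\Psi$.*

1. *$\kappa=s^2-3s-2$. In particular, $\kappa=2$ only for $s=-1$ and $s=4$.*
2. *If $\kappa\ne2$, an extension to $\Gamma_1$ has $\operatorname{tr}ta=\operatorname{tr}t$ and $\operatorname{tr}^2t=s+1$.*
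3. *The eigenvalues of $d\Psi$ are $1,T,T^{-1}$, where $T+T^{-1}=2s-1$.*
4. *If $T^e\ne1$, then $\operatorname{Fix}\Psi^e$ coincides with $\operatorname{Fix}\Psi$ near the point.*

*Proof.* Part (1) is a substitution.

For (2), the relations give $b^{-1}tb=ta$ and $b=a^{-1}tat^{-1}$. With $m=\operatorname{tr}t=\operatorname{tr}ta$, the commutator trace identity gives
$$y-2=(x-2)(x+2-m^2).$$
On the curve we also have $y-2=-(x-2)(y-1)$. Since $s\neq4$, we have $x\ne2$. Hence $m^2=x+y+1$.

For (3), the Jacobian is
$$\begin{pmatrix}0&0&1\\-1&x&y\\-x&x^2-1&2xy-x\end{pmatrix}.$$
It has determinant 1 and trace $2s$, and it fixes the tangent vectors of the curve.

For (4), the differential of $\Psi^e-\mathrm{id}$ has rank 2. So $\operatorname{Fix}\Psi^e$ lies locally in a smooth curve, which must be $\operatorname{Fix}\Psi$. ∎

## 6. Proof of Theorem C

Let $\mathcal X_k$ be the $\mathrm{SL}_2(\mathbb C)$-character variety of $\Gamma_k$. We use three published results.

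- **(F1)** For every $0<\alpha<2\pi/3$, the sphere $S^3$ has a hyperbolic cone metric of angle $\alpha$ along the figure-eight knot [HLM].
- **(F2)** A hyperbolic once-punctured-torus bundle contains no closed essential surface [FH, CJR]. Consequently, at each ideal point of a curve in $\mathcal X_k$ some peripheral trace function has a pole [CGLS, §1.3], and $\dim\mathcal X_k\le1$ [CCGLS, §2.4].
- **(F3)** Suppose that at an ideal point some peripheral trace has a pole, while a primitive peripheral element has finite trace. Then the limiting eigenvalues of that element are roots of unity [CCGLS]; see also [Du, §2].

Define the *period* of $\chi\in\mathcal X_k$ to be the least period under $\Psi$ of its restriction to the fibre. It divides $k=2^N$.

The monodromy acts on the mod 2 homology of the fibre with order 3, and its $k$-th power fixes no nonzero vector. So every sign character of $\Gamma_k$ is trivial on the fibre group. Thus the period depends only on the projectivized representation. The period of a holed cone structure means the period of its spin holonomy.

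The idea is that curves of higher period branch off the period-one curve only where $t^k$ is a rotation. For $q\ne0$, no holed cone structure has such a holonomy. Yet these branch points are geometric for the filling $q=0$, so nearby points on the new curves are geometric too.

### Step 1. If $q\ne0$, the structures of period one form an open and closed subset of $\mathcal{HC}$.

Closedness follows from Lemma 1. Let a structure of period one have spin holonomy $\sigma$. By Lemmas 1 and 3(4), openness follows once we show $T^k\ne1$.

Suppose $T^k=1$. Then $s\in[-\tfrac12,\tfrac32]$, so $\kappa\ne2$. The restriction of $\sigma$ to the fibre extends to a representation $\sigma_1$ of $\Gamma_1$, and $\sigma(t^k)=\pm\sigma_1(t)^k$. By Lemma 3(2), $\operatorname{tr}^2\sigma_1(t)\in[\tfrac12,\tfrac52]$. So the holonomy of $t^k$ is elliptic or trivial.

But since $q\neq0$, the peripheral element $t^k$ is not a power of the meridian of $\Sigma$. Its holonomy is therefore loxodromic if the cone angle is positive, and a nontrivial parabolic if the angle is zero. This is a contradiction.

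By Mostow–Prasad rigidity, the holonomy of any complete finite-volume metric on $M_k$ extends to $\Gamma_1$. So such a metric has period one.

### Step 2. A curve of period $d$ passes through the holonomy of a cone-manifold.

Fix $d\in\{4,8,\dots,2^N\}$ and put $\omega=e^{2\pi i/d}$. Define $s_d$ and $\alpha_d\in(0,\pi)$ by
$$s_d=\tfrac12+\cos\tfrac{2\pi}d\in[\tfrac12,\tfrac32),\qquad 2\cos\alpha_d=s_d-1.$$
Then $\cos\alpha_d\ge-\tfrac14$, so $\alpha_d<2\pi/3$.

Take the cone metric of angle $\alpha_d$ given by (F1). Make it standard in tube coordinates for $(t,c)$ that are fixed independently of $d$. Let $\sigma_0$ lift its holonomy. Since $\sigma_0(c)$ is loxodromic, Lemma 3 shows that its fibre character $Q\in\operatorname{Fix}\Psi$ has $s=s_d$ and $T=\omega^{\pm1}$.

We claim that $Q$ is a limit of points $Q_\nu\in\operatorname{Fix}\Psi^d\setminus\operatorname{Fix}\Psi$.

Since $s_d\ne0,4$, the function $s$ is a local coordinate on $\operatorname{Fix}\Psi$ at $Q$. So is $\kappa$, because $d\kappa/ds=2s_d-3\ne0$. Choose local holomorphic coordinates $(\kappa,\xi)\in\mathbb C\times\mathbb C^2$ in which $\operatorname{Fix}\Psi=\{\xi=0\}$. Write
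$$\Psi^d(\kappa,\xi)=(\kappa,\ \xi+H_\kappa(\xi)).$$
The eigenvalues of $dH_\kappa(0)$ are $T^{\pm d}-1$. They vanish at $\kappa_0=\kappa(Q)$, and are nonzero for nearby $\kappa\ne\kappa_0$.

If $0$ is not an isolated zero of $H_{\kappa_0}$, the claim holds. Otherwise it is an isolated zero of multiplicity at least two. By conservation of multiplicity, for $\kappa$ close to $\kappa_0$ the map $H_\kappa$ has at least two zeros, counted with multiplicity, in any prescribed small ball about $0$. For $\kappa\ne\kappa_0$, the zero at $0$ is simple. This proves the claim.

Since $T^{d/2}=-1$ at $Q$, Lemma 3(4) shows that $Q_\nu$ has least period $d$ for large $\nu$.

Choose representations of the fibre group with characters $Q_\nu$, converging to the restriction of $\sigma_0$. Extend them to $\Gamma_k$. By properness of conjugation, we can choose signs so that the images of $t^k$ converge to $\sigma_0(t^k)$.

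We get characters of period $d$ converging to $\chi_0=[\sigma_0|_{\Gamma_k}]$. By (F2), infinitely many of them lie on one irreducible curve $Z\subset\mathcal X_k$, and $\chi_0\in Z$. Having period dividing a given integer is a Zariski-closed condition. Hence all but finitely many points of $Z$ have period $d$.

### Step 3. The function $\operatorname{tr}t^k$ is not constant on $Z$.

Suppose it is constant. By (F2) and (F3), applied at an ideal point of $Z$, the number $e^{ik\alpha_d/2}$ is a root of unity. Then
$$2\cos\alpha_d=\frac{\omega+\omega^{-1}-1}{2}$$
is an algebraic integer. Since $d$ is a power of 2, the prime ideal $(1-\omega)$ of $\mathbb Z[\omega]$ contains 2. The numerator is congruent to 1 modulo this ideal, which is a contradiction.

### Step 4. Cone structures of period $d$ exist.

The pull-back to $M_k$ of the metric in Step 2 has holonomy character $\chi_0$. In coordinates for $(t^k,c)$, its end is induced by $D_{ik\alpha_d,v_0}$, with $\operatorname{Re}v_0>0$.

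Parametrize a branch of $Z$ at $\chi_0$ by a holomorphic disc $\zeta\mapsto\chi_\zeta$. Take the disc small enough that $\chi_\zeta$ has period $d$ for $\zeta\ne0$.

On a small disc, the eigenvalue $l(\zeta)$ of $c$ with $|l|>1$ is holomorphic. So is the eigenvalue of $t^k$ on the same eigenvector, since it equals
$$\frac{\operatorname{tr}(t^kc)-l^{-1}\operatorname{tr}t^k}{l-l^{-1}}.$$
Taking logarithms gives holomorphic functions $u,v$, with $u(0)=ik\alpha_d$ and $v(0)=v_0$, such that the image of $(t^k,c)$ is conjugate in $G$ to $(A(u),A(v))$.

By Lemma 2, after shrinking the disc, each $\chi_\zeta$ lifts the holonomy of a hyperbolic metric on all of $M_k$ whose end is induced by $D_{u(\zeta),v(\zeta)}$.

By Step 3, $u$ is not constant, so it is an open map. The continuous function $\operatorname{Re}u/\operatorname{Re}v$ therefore takes every value in some interval $(-\eta_d,\eta_d)$. If $0<|q/p|<\eta_d$, choose $\zeta$ at which it equals $-q/p$. Then $\zeta\ne0$.

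The number $pu+qv$ is purely imaginary. It is nonzero because $u,v$ are $\mathbb R$-linearly independent. After changing the sign of $(p,q)$ if necessary, it equals $i\theta$ with $\theta>0$.

Complete $(p,q)$ to a positive basis of $\mathbb Z^2$, and change the coordinates $(x_1,x_2)$ accordingly. The end now has the form (2). So the completion is a cone metric without holes on $(X_k(p,q),\Sigma)$, and it has period $d$.

Together with Step 1, this proves part (1) of the theorem.

### Step 5. Counting components.

Since $\dim\mathcal X_k\le1$, the period is locally constant on $\mathcal X_k$ outside a finite set $S$.

The holonomy of a structure with positive cone angle determines the filling slope, since it is the only slope with non-loxodromic holonomy. So only finitely many fillings have a structure of positive angle with character in $S$. Choose $R$ larger than every $1/\eta_d$, and large enough to exclude those of these fillings that have $q\ne0$.

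The period is then locally constant on $\mathcal C$ at structures of positive angle. By Step 1, it is also locally constant at complete structures. By Steps 1 and 4, it takes the $N$ values $1,4,8,\dots,2^N$. This proves part (2). ∎

## 7. Proof of Theorem D

### Part (1)

We adapt the collapse of cone structures on a torus bundle studied in [HPS], arranging that the limiting representation is dihedral. Only the representations are needed.

For $0<\psi\le\pi/3$, consider the point of $\operatorname{Fix}\Psi$ with
$$x=1+e^{i\psi},\qquad y=\bar x,\qquad s=2+2\cos\psi\in[3,4).$$
Let $\sigma_\psi$ be its extension to $\Gamma_1$ with $\operatorname{tr}t=m=\sqrt{s+1}$. By Lemma 3(2), the complete structure has $s=3$. So, for a suitable orientation, its holonomy is the projectivization of $\sigma_{\pi/3}$.

The group $\Gamma_1$ is generated by $t$ and $a$. An irreducible pair of matrices is conjugated to the pair of its inverses by a unique half-turn. Hence $\Gamma_1$ has index two in a lattice $\Lambda=\Gamma_1\rtimes\langle\iota\rangle$, where the involution $\iota$ inverts $t$ and $a$. Each $\sigma_\psi$ gives a representation $\rho_\psi:\Lambda\to G$, whose conjugacy class depends continuously on $\psi$.

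**The knot.** Reducing the fibre homology modulo 2, and $t$ modulo 3, maps $\Gamma_1$ onto $A_4$, with $t\mapsto(123)$ and $a\mapsto(12)(34)$. Sending $\iota$ to $(12)$ extends this to a surjection $\Lambda\to S_4$. Let $\Gamma$ be the preimage of a cyclic subgroup of order 4. It is not contained in $\Gamma_1$.

Every nontrivial torsion element of $\Lambda$ is an involution outside $\Gamma_1$, so it maps to a transposition. Therefore $\Gamma$ is torsion-free.

The cusp group of $\Lambda$ contains $\langle t,c\rangle$ with index two, and it maps onto a subgroup $S_3$. This subgroup meets the chosen cyclic group trivially, and their product is $S_4$. So $M=\mathbb H^3/\Gamma$ has one cusp, with group $\langle t^3,c\rangle$. Let $X$ be the filling of $M$ along $c$, and let $\Sigma$ be its core.

For $0<\psi<\pi/3$, the image of $t$ is loxodromic. The image of $c$ is elliptic, with trace $\kappa\in(-2,2)$. By Thurston's hyperbolic Dehn surgery theorem [Th, Chapter 5], for $\psi_0<\pi/3$ close to $\pi/3$, the representation $\rho_{\psi_0}|_\Gamma$ is the holonomy of a cone metric $g_0$ on $(X,\Sigma)$ with small angle.

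**The limit $\psi\to0$.** For $\psi\le\psi_0$, put $m'=\sqrt{s-3}$. An irreducible pair is determined up to conjugacy by its three traces, so we may take
$$\sigma_\psi(t)=\frac12\begin{pmatrix}m&m'\\m'&m\end{pmatrix},\qquad
\sigma_\psi(a)=\begin{pmatrix}x/2&\beta\\\beta'&x/2\end{pmatrix},\qquad
\rho_\psi(\iota)=\pm\begin{pmatrix}i&0\\0&-i\end{pmatrix}.$$
Here $\beta,\beta'$ are continuous solutions of
$$\beta\beta'=x^2/4-1,\qquad \beta+\beta'=m(2-x)/m'.$$

Both tend to 0 as $\psi\to0$, so the family extends to $\psi=0$. The representation $\rho_0$ kills the fibre group and sends $t$ to a loxodromic element. Elements outside $\Gamma_1$ reverse the axis of that element. Thus $\rho_0|_\Gamma$ is irreducible and dihedral.

For $\psi>0$, the images of $t$ and $ta$ are loxodromic and have no common fixed point. So $\rho_\psi|_\Gamma$ is non-elementary, and in particular irreducible and not dihedral.

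Continue the cone angle of $g_0$ to a continuous rotation angle $\theta(\psi)$ on $[0,\psi_0]$. By continuity, $\kappa=-2\cos(\theta/2)$. Since $\kappa>-2$, the angle stays positive. Continue the spin holonomy and the complex length of $g_0$ as well. This gives a path $y_\psi$ in $\mathcal Y$ with $y_{\psi_0}=\Phi[g_0]$.

By Theorem B(3), some nontrivial $\delta\in\Delta$ fixes $y_0$ and moves every $y_\psi$ with $\psi>0$. Follow $y_\psi$ from $\psi_0$ to $0$, and then $\delta y_\psi$ from $0$ to $\psi_0$. By Theorem A, this path joins $[g_0]$ to a different structure in the same fibre.

The distinct points $y_\psi$ and $\delta y_\psi$ have the same image, and both tend to $y_0$. So $\widehat{\rm hol}$ is not locally injective at $y_0$.

### Part (2)

Let $X=(S^1\times S^2)\#(S^1\times S^2)$, with $\pi_1X$ free on $\gamma_1,\gamma_2$. By Myers' theorem [My] and Thurston's hyperbolization theorem, every free homotopy class in a closed orientable 3-manifold contains a knot with hyperbolic complement. Let $\Sigma$ be such a knot in the class of $\gamma_1$.

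For $\tau\in\mathbb R$, define $\sigma_\tau:\Gamma\to\pi_1X\to\mathrm{SL}_2(\mathbb C)$ by
$$\gamma_1\mapsto A(1+i\tau),\qquad\gamma_2\mapsto\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
These representations are non-elementary. Since $-A(2\pi i)=I$, the triples $([\sigma_\tau],2\pi,1+i\tau)$ form an injective path $\mathbb R\to\mathcal Y$. Its image in $\widehat{\mathcal X}_+$ is $2\pi$-periodic in $\tau$. The resulting loop therefore has monodromy of infinite order. ∎
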